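\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal Disjoint Shapes by Cutting and Sliding]{Existence of Optimal Disjoint Shapes by Cutting and Sliding}
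\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that
\[
\inf\Big\{P(E)+\lambda W_p(E,F)\colon E,F\subset\RR^n,\ |E\cap F|=0,\ |E|=|F|=1\Big\}
\]
is attained for every $n\geq1$, $p\in[1,\infty)$ and $\lambda>0$, a theorem of Novack, Topaloglu and Venkatraman and, independently, of Candau-Tilh and Goldman. By emptying a slab and closing the gap, we move any competitor into a fixed cube without raising a penalized energy. The direct method then applies, and no concentration-compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

When the energy of a shape in $\RR^n$ is invariant under translations, a minimizing sequence may break into pieces that drift apart. The usual response is to follow each piece to its limit and to prove that the limits can be reassembled. In this note we treat a problem for which it is much easier to push the pieces back together before taking any limit. The problem is
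\begin{equation}\label{problem}
\inf\Big\{P(E)+\lambda W_p(E,F)\colon E,F\subset\RR^n,\ |E\cap F|=0,\ |E|=|F|=1\Big\},
\end{equation}
where $P$ is the perimeter and $W_p(E,F)$ is the $p$-Wasserstein distance between the uniform measures on $E$ and $F$. For $p=1$ it is the model of lipid bilayers introduced by Peletier and R\"oger \cite{PR}.

Buttazzo, Carlier and Laborde \cite{BCL} found minimizers of \eqref{problem} for $n\leq2$ and left the higher dimensions open. Xia and Zhou \cite{XZ} treated small $\lambda$ under the condition $1/p+2/n>1$. The full statement, which follows, was proved by Novack, Topaloglu and Venkatraman \cite{NTV} and by Candau-Tilh and Goldman \cite{CG}.

\begin{theorem}[Existence]\label{main}
Let $n\geq1$, $p\in[1,\infty)$ and $\lambda>0$. Then the infimum in \eqref{problem} is attained by a pair of bounded sets $(E,F)$.
\end{theorem}

Our proof runs as follows. We allow $|E|\leq1$ and charge a fixed price per unit of missing volume. If $E$ lies in a long box, then some slab across the box contains very little of $E$. Deleting that part of $E$, with a suitable margin, saves enough perimeter to pay for the lost volume, and it cannot increase the transport cost. Optimal transport out of $E$ has bounded range, so the two remaining parts can now be slid toward each other for free. The box has become shorter by one unit. After finitely many repetitions the set lies in a cube of fixed size, where compactness is available.

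The proof in \cite{NTV} combines Almgren's nucleation lemma, volume-fixing variations along a sequence, and an analysis of the limits of translates of that sequence. The proof in \cite{CG} constructs generalized minimizers with countably many components by concentration-compactness and shows that they are quasiminimizers of perimeter; see \cite{C} for an axiomatic version. The present argument differs from both in two ways.
\begin{itemize}
\item We pass to the limit in the shape only once, inside a fixed cube. There are no components at infinity to extract, count or reassemble.
\item We estimate the effect of removing mass, never of adding it, and for this the obvious monotonicity of the transport term is enough. Both \cite{NTV} and \cite{CG} need an $L^1$-Lipschitz estimate for that term, together with a positive lower bound for it in order to handle the $p$-th root. We need neither.
\end{itemize}
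We use only textbook facts about measures and $BV$ functions. What we need from optimal transport is proved in Section~\ref{sec:prelim}.

The individual devices have a history, and our contribution is to combine them so that nothing else is required. Confining competitors to a cube by cutting out thin regions and translating the pieces, one coordinate direction at a time, is the strategy of Mazzoleni and Pratelli for Dirichlet eigenvalues \cite{MP}; see also \cite{BM}. For \eqref{problem}, Xia and Zhou \cite{XZ} already built uniformly bounded minimizing sequences in their range of parameters, using a covering and packing construction and ideas of Kn\"upfer and Muratov \cite{KM}. Justifying a volume penalty by dilation is taken from \cite{CG}. The differential inequality in our cutting step is the classical one behind density estimates and Almgren's truncation lemma \cite{Alm}, \cite[Chapter 29]{Maggi}. Finally, the lemmas of Section~\ref{sec:prelim} are known. For the relaxation and the saturation argument see \cite{DMSV,BCL,CGM}, and for the bound on the transport distance see \cite[Lemma 4.3]{XZ}.

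\section{Notation and Preliminaries}\label{sec:prelim}

After modification on null sets, all sets and functions are Borel. We write $\Ln$ or $|\cdot|$ for Lebesgue measure, $\chi_E$ for the characteristic function of $E$, and $B(x,r)$ for an open ball. We set $\omega_n=|B(0,1)|$.

The perimeter $P(E)$ is the total variation $|D\chi_E|(\RR^n)$. We use the following standard facts \cite{AFP,Maggi}. Total variation is lower semicontinuous in $L^1$. Perimeter is additive on sets at positive distance. A sequence of subsets of a fixed cube with bounded perimeters has a subsequence converging in $L^1$ to a subset of the cube. Lastly, since $n\omega_n^{1/n}\geq2$, the isoperimetric inequality gives
\begin{equation}\label{iso}
P(E)\geq2|E|^{1-\frac1n}\qquad\text{if }0<|E|<\infty.
\end{equation}

For a nonempty closed set $A$ and $r\geq0$, let $A_r=\{x\colon\dist(x,A)\leq r\}$. The next inequality is also standard; its short proof is in the appendix.

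\begin{lemma}[Slicing]\label{slicing}
Let $E$ have finite measure and finite perimeter, and set $u(r)=|E\cap A_r|$. If $u$ is differentiable at $r>0$, then
\[
P(E\cap A_r)+P(E\setminus A_r)\leq P(E)+2u'(r).
\]
\end{lemma}

Next we consider the transport term. A \emph{plan} is a finite positive measure $\gamma$ on $\RR^n\times\RR^n$. Its marginals are denoted by $\gamma^1$ and $\gamma^2$, and its cost is
\[
\cC(\gamma)=\Big(\int|x-y|^p\,d\gamma(x,y)\Big)^{1/p}.
\]
Thus $W_p(E,F)$ is the infimum of $\cC(\gamma)$ over plans with $\gamma^1=\Ln\mres E$ and $\gamma^2=\Ln\mres F$. It is convenient to leave the second marginal free.

\begin{definition}
For $|E|<\infty$, let
\[
\Gamma(E)=\big\{\gamma\colon\gamma^1=\Ln\mres E,\ \gamma^2\leq\Ln\mres E^c\big\},\qquad
\cT(E)=\inf_{\gamma\in\Gamma(E)}\cC(\gamma).
\]
A plan attaining this infimum is called \emph{optimal for $E$}.
\end{definition}

Clearly $\cT(E)\leq W_p(E,F)$ for every pair admissible in \eqref{problem}. The functional $\cT$ is translation invariant. It is finite on bounded sets, since a long translation moves such a set off itself. Restricting a plan to $E'\times\RR^n$ and dilating a plan give, respectively,
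\begin{equation}\label{basic}
\cT(E')\leq\cT(E)\quad\text{for }E'\subset E,\qquad\qquad\cT(rE)=r^{1+\frac np}\,\cT(E)\quad\text{for }r>0.
\end{equation}

\begin{lemma}[Lower semicontinuity and attainment]\label{lsc}
If the sets $E_k$ lie in a fixed cube and $|E_k\triangle E|\to0$, then some $\gamma\in\Gamma(E)$ satisfies $\cC(\gamma)\leq\liminf_k\cT(E_k)$. In particular $\cT(E)\leq\liminf_k\cT(E_k)$, and every bounded set has an optimal plan.
\end{lemma}

\begin{proof}
Along a subsequence, choose $\gamma_k\in\Gamma(E_k)$ whose costs converge to the lower limit, which we may assume finite. The first marginals live in a fixed cube and have bounded mass, and $\gamma_k(\{|x-y|>R\})\leq\cC(\gamma_k)^p/R^p$. By Prokhorov's theorem, a subsequence converges narrowly to a plan $\gamma$. Testing the marginals against nonnegative functions in $C_c(\RR^n)$ shows that $\gamma\in\Gamma(E)$. The cost is narrowly lower semicontinuous because $|x-y|^p$ is continuous and nonnegative. For the last assertion, take $E_k=E$.
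\end{proof}

\begin{lemma}[Saturation]\label{saturation}
Let $E$ be bounded with $|E|\leq1$, and let $\gamma$ be optimal for $E$. Then:
\begin{enumerate}[(i)]
\item $|x-y|\leq d:=(2/\omega_n)^{1/n}$ for all $(x,y)\in\spt\gamma$;
\item $\gamma^2=\Ln\mres F$ for some set $F\subset E^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma^2=f\Ln$ with $0\leq f\leq\chi_{E^c}$, and let $g=\chi_{E^c}-f$ be the unused capacity. We claim that
\begin{equation}\label{full}
g=0\quad\text{a.e. in }B(x,|x-y|)\qquad\text{for every }(x,y)\in\spt\gamma.
\end{equation}
If this fails at $(x,y)$, then for small $\delta>0$ both of the measures
\[
\sigma=\gamma\mres\big(B(x,\delta)\times B(y,\delta)\big),\qquad\nu=g\Ln\mres B(x,|x-y|-3\delta)
\]
are nonzero. Multiply one of them by a constant in $(0,1]$ so that they have the same mass $t$. Then the plan $\gamma-\sigma+t^{-1}\sigma^1\otimes\nu$ belongs to $\Gamma(E)$. It is strictly cheaper than $\gamma$, because $\sigma$ moves mass by more than $|x-y|-2\delta$, while $\sigma^1\otimes\nu$ moves it by less. This contradiction proves \eqref{full}.

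By \eqref{full}, $\chi_E+f=1$ a.e. in $B(x,|x-y|)$. Integration gives $\omega_n|x-y|^n\leq2|E|\leq2$, which is (i).

For (ii), let $S=\{g>0\}$. For $\gamma$-a.e. $(x,y)$ we have $x\in E$ and $y\notin E$, so $x\neq y$. By \eqref{full}, $y$ then lies on the boundary of a ball that meets $S$ in a null set, so $y$ is not a point of density one of $S$. On the other hand, Lebesgue-a.e. point of $S$ has density one, and $\gamma^2\ll\Ln$. Hence $\gamma^2(S)=0$. Since $f=\chi_{E^c}$ outside $S$, we may take $F=E^c\setminus S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
\cG(E)=P(E)+\lambda\cT(E),\qquad m=\inf\{\cG(E)\colon|E|=1\}.
\]
Then $m$ is a lower bound for \eqref{problem}, and $0<m<\infty$ by \eqref{iso} and comparison with a ball. From now on all competitors satisfy $|E|\leq1$, and we measure them by the penalized energy
\[
\cF(E)=\cG(E)+2m(1-|E|).
\]
Fix an integer $N\geq(2m+2n)^n$ and put $L=(2d+4)N$, with $d$ as in Lemma~\ref{saturation}.

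\begin{proof}[Proof of Theorem \ref{main}]
There are four steps.

\medskip
\noindent\textit{Step one:} We show that losing volume does not pay:
\begin{equation}\label{penalty}
\cF(E)\geq m+m(1-|E|)^2.
\end{equation}
Let $v=|E|$. If $v>0$, then \eqref{basic} gives
\[
m\leq\cG(v^{-1/n}E)=v^{-1+\frac1n}P(E)+\lambda v^{-\frac1n-\frac1p}\,\cT(E)\leq v^{-2}\cG(E).
\]
Thus $\cG(E)\geq mv^2$, which is also true for $v=0$. Adding $2m(1-v)$ yields \eqref{penalty}.

\medskip
\noindent\textit{Step two:} We show that a region containing little mass can be emptied. Precisely, if $\cF(E)<\infty$ and $A$ is a nonempty closed set with $|E\cap A_1|\leq1/N$, then
\begin{equation}\label{cut}
\text{there is a set }E'\subset E\setminus A\text{ with }\cF(E')\leq\cF(E).
\end{equation}
Let $u(r)=|E\cap A_r|$. If $u(0)=0$, take $E'=E\setminus A$. Otherwise $u^{1/n}$ is nondecreasing on $[0,1]$ and satisfies
\[
0<u^{1/n}\leq\frac1{2m+2n}.
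\]
A nondecreasing function is differentiable a.e., and the integral of its derivative is at most its increment. So there is $r\in(0,1)$ at which $(u^{1/n})'\leq1/(2n)$, that is, $2u'\leq u^{1-1/n}$. Let $E'=E\setminus A_r$. Lemma~\ref{slicing}, the inequality \eqref{iso} applied to $E\cap A_r$, and the bound $u^{-1/n}\geq2m$ give
\[
P(E')-P(E)\leq2u'(r)-2u(r)^{1-\frac1n}\leq-u(r)^{1-\frac1n}\leq-2m\,u(r).
\]
The penalty has increased by exactly $2m\,u(r)$, and $\cT(E')\leq\cT(E)$ by \eqref{basic}. This proves \eqref{cut}.

\medskip
\noindent\textit{Step three:} We show that whenever $\cF(E)<\infty$,
\begin{equation}\label{confine}
\text{there is a set }\tilde E\subset[0,L]^n\text{ with }|\tilde E|\leq1\text{ and }\cF(\tilde E)\leq\cF(E).
\end{equation}
Applying \eqref{cut} with $A=B(0,R)^c$ for large $R$, and then translating, we may assume that $E$ lies in a box $\prod_i[0,\ell_i]$. It is enough to show that any side $\ell_i>L$ can be shortened by one without increasing $\cF$ or the volume, since finitely many such operations give \eqref{confine}.

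Suppose, say, that $\ell_1>L$. Divide $\{0\leq x_1\leq L\}$ into $N$ slabs of width $2d+4$. One of them, $\{|x_1-c|\leq d+2\}$, meets $E$ in measure at most $1/N$. By \eqref{cut}, we may replace $E$ by a subset and assume that
\[
E\cap\{|x_1-c|\leq d+1\}=\emptyset.
\]
Let $H^\pm=\{\pm(x_1-c)>1\}$ and $H=H^-\cup H^+$. Define $\Phi\colon H\to\RR^n$ by
\[
\Phi(x)=x\quad\text{on }H^-,\qquad\Phi(x)=x-e_1\quad\text{on }H^+.
\]
The half-spaces $\Phi(H^-)$ and $\Phi(H^+)$ are still at positive distance. Hence $\Phi$ is injective and preserves Lebesgue measure, and $P(\Phi(E))=P(E)$.

Let $\gamma$ be optimal for $E$. By Lemma~\ref{saturation}(i), it is concentrated on $(H^-\times H^-)\cup(H^+\times H^+)$, where $\Phi(x)-\Phi(y)=x-y$. Its push-forward under $\Phi\times\Phi$ therefore has the same cost. This new plan belongs to $\Gamma(\Phi(E))$: its first marginal is $\Ln\mres\Phi(E)$, its second is at most $\Ln\mres\Phi(H\setminus E)$, and these two sets are disjoint. Consequently $\cF(\Phi(E))\leq\cF(E)$. Since $0<c<\ell_1$, the set $\Phi(E)$ lies in $[0,\ell_1-1]\times\prod_{i\geq2}[0,\ell_i]$, as required.

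\medskip
\noindent\textit{Step four:} We conclude by the direct method. Choose $E_k$ with $|E_k|=1$ and $\cF(E_k)=\cG(E_k)\to m$, and let $\tilde E_k\subset[0,L]^n$ be given by \eqref{confine}. As $P(\tilde E_k)\leq\cF(\tilde E_k)$ is bounded, a subsequence converges in $L^1$ to a set $E\subset[0,L]^n$ with $|E|\leq1$. Lower semicontinuity of the perimeter and Lemma~\ref{lsc} give $\cF(E)\leq m$. By \eqref{penalty}, this forces $|E|=1$ and $\cG(E)=m$.

Let $\gamma$ be optimal for $E$. By Lemma~\ref{saturation}, $\gamma^2=\Ln\mres F$ for a set $F\subset E^c$ of measure one, which we may take inside $[-d,L+d]^n$. The pair $(E,F)$ is admissible, and
\[
P(E)+\lambda W_p(E,F)\leq P(E)+\lambda\,\cC(\gamma)=m.
\]
Since $m$ is a lower bound for \eqref{problem}, the pair is a minimizer.
\end{proof}

\begin{remark}[Other powers]
The existence result of \cite{CG} allows $W_p^q$ in place of $W_p$, for any $q>0$, and so does our proof. Take $\cG=P+\lambda\cT^q$ and $\theta=\max\{2,q/n+q/p\}$, and replace $2m$ by $\theta m$ in the definitions of $\cF$ and $N$. Step one then gives $\cF(E)\geq m\big(v^\theta+\theta(1-v)\big)$, which exceeds $m$ for $v<1$. The other steps are unchanged.
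\end{remark}

\begin{remark}[Regularity]
The papers \cite{NTV,CG} also show that $E$ is a quasiminimizer of perimeter for every minimizing pair $(E,F)$. That statement involves competitors not contained in $E$, and their Lipschitz estimate is what controls these. It is not needed for Theorem~\ref{main}, and we do not reprove it.
\end{remark}

\appendix
\section{Proof of Lemma \ref{slicing}}

\begin{proof}
For $h>0$ let $\eta=\min\{1,h^{-1}(\dist(\cdot,A)-r)_+\}$. Then $|\nabla\eta|\leq h^{-1}\chi_{A_{r+h}\setminus A_r}$ almost everywhere. The product rule $D(\eta\chi_E)=\eta\,D\chi_E+\chi_E\nabla\eta\,\Ln$, valid for Lipschitz $\eta$ \cite[Proposition 3.2]{AFP}, and the same rule for $1-\eta$ give
\[
|D((1-\eta)\chi_E)|(\RR^n)+|D(\eta\chi_E)|(\RR^n)\leq P(E)+2\,\frac{u(r+h)-u(r)}{h}.
\]
As $h\to0$, the functions $(1-\eta)\chi_E$ and $\eta\chi_E$ converge in $L^1$ to $\chi_{E\cap A_r}$ and $\chi_{E\setminus A_r}$. The lemma follows from lower semicontinuity of the total variation.
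\end{proof}

\end{document}
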